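# Multi-component handlebody-links with Euler characteristic −2: a classification by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini, Paolini, Paolini and Wang used a computer to list the irreducible non-split handlebody-links with Euler characteristic $-2$ and at most six crossings. We prove their classification without a computer for all links with more than one component, and for handlebody-knots up to five crossings. Six-crossing handlebody-knots are not covered.

## 1. Introduction

A *handlebody-link* $V$ consists of finitely many disjoint handlebodies of positive genus in $S^3$. If it is connected, it is a *handlebody-knot*. It is a regular neighborhood of a spatial graph, called a *spine*, and its *crossing number* is the least number of crossings in a diagram of a spine. It is *split* if a sphere in its complement separates its components. A non-split $V$ is *reducible* if some sphere meets it in exactly one essential disk. It has *type* $[n_1,n_2,\dots]$ if $n_i$ of its components have genus $i$. We work up to ambient isotopy and mirror image.

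For $\chi=-1$, tables up to six crossings are due to Ishii–Kishimoto–Moriuchi–Suzuki [5] and Bellettini–Paolini–Paolini–Wang [2]. For $\chi=-2$, the latter authors list fourteen handlebody-knots [1, Theorem 1.1] and twelve multi-component links [1, Theorem 1.2]. They generate 5563 plane graphs by computer, reduce to several hundred diagrams, and sort these by machine-computed invariants. We know of no other proof. Here we prove the following by hand, using no result of [1] and no earlier table.

**Theorem 1.1.** *There are exactly twelve irreducible non-split multi-component handlebody-links with $\chi=-2$ and at most six crossings. They are $4_1$ and $6_1,\dots,6_{11}$ of Table 1, with crossing numbers four and six respectively.*

**Theorem 1.2.** *The only irreducible genus three handlebody-knot with at most five crossings is $5_1$. Its crossing number is five.*

Theorem 1.1 is the second main theorem of [1] at full strength. Theorem 1.2 is only part of the first. **This paper therefore falls short of the whole classification in [1]: it does not treat the thirteen six-crossing handlebody-knots.**

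The table uses two constructions.

*Looping* (Wang [8]). Mark two half-edges at a vertex $v$ of a spatial graph $\Lambda$. Replace $v$ by an unknotted arc joining them and a small circle around this arc, and attach the other half-edges to the circle. This drills an annulus out of $N(\Lambda)$, namely the boundary of a tube around the arc. So the resulting handlebody-link depends only on $\Lambda$ and the marks. It is unchanged if we contract an edge that is unmarked at $v$ and leads to an unlooped vertex.

*Beads.* A *ring* on an edge is a small meridian circle of that edge. To put a *clasp* on an edge, cut the edge and attach the two circles of a small Hopf link to the two ends. Rings and clasps are called *beads*. A bead slides freely along its edge.

Let $\theta$ be the planar theta graph with vertices $u,v$ and edges $e_1,e_2,e_3$. Let $H$ be $\theta$ looped at $u$ with $e_1,e_2$ marked. Let $H'$ and $H''$ be $H$ looped also at $v$, with $e_1,e_2$ and with $e_1,e_3$ marked, respectively. Let $T_k$ be the standard diagram of the $(2,k)$ torus link. A *crossing arc* is the vertical segment between the strands at a crossing.

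**Table 1.** The last column is explained in Section 4.

| Name | Description | Type | Linking |
|---|---|---|---|
| $5_1$ | $T_3$ with a crossing arc carrying a clasp | $[0,0,1]$ | |
| $4_1$ | an unknot with two clasps | $[0,2]$ | $(1,1)$ |
| $6_1$ | $H$ together with the handlebody complementary to $\theta$ | $[0,2]$ | $(1,0)$ |
| $6_2$ | the Hopf link with a clasp on each circle | $[0,2]$ | $(0,0)$ |
| $6_3$ | $T_4$ with a crossing arc carrying a clasp | $[0,2]$ | $(1,2)$ |
| $6_4$ | $H''$ with a clasp on $e_1$ | $[0,2]$ | $(1,0)$ |
| $6_5$ | $H$ with a clasp on $e_1$ and a ring on $e_3$ | $[1,0,1]$ | $0$ |
| $6_6$ | $T_4$ with an arc joining opposite sides of a square face and carrying a clasp | $[1,0,1]$ | $2$ |
| $6_7$ | $H''$, with an unmarked planar edge from $u$ to $v$ added to $\theta$ and carrying a ring | $[1,0,1]$ | $1$ |
| $6_8$ | an unknot with two clasps and a ring | $[1,2]$ | $\{0,0\}$ |
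| $6_9$ | $H$ with a ring on $e_1$ and a clasp on $e_3$ | $[1,2]$ | $\{0,1\}$ |
| $6_{10}$ | $H'$ with a clasp on $e_3$ | $[1,2]$ | $\{1,1\}$ |
| $6_{11}$ | $\theta$ with rings on $e_1,e_2$ and a clasp on $e_3$ | $[2,0,1]$ | |

Each looping or bead costs two crossings, and the complementary handlebody in $6_1$ costs four. So an entry named $c_i$ has a diagram with $c$ crossings.

The names follow the descriptions as 2-sums in [1]. The links $6_1$ and $6_7$ are specified there only by drawings. We matched these two by type and by their Kitano–Suzuki invariants for $A_5$, which are $9050$ and $22856$. No proof below uses this matching.

The main tool is to redraw a tree that passes over everything it meets. This is the classical rerouting of an overpass, combined with the edge contractions of Ishii [4]. Overpassing trees also appear in work on bridge numbers [3].

Section 2 puts minimal diagrams in a normal form, and Section 3 proves that the table is complete. Sections 4 and 6 distinguish its entries. Section 5 shows that they are irreducible and non-split.

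## 2. Minimal diagrams; normal form

In Sections 2 and 3, $V$ is irreducible and non-split, with $\chi=-2$ and crossing number $c\le6$. Spines have no vertices of valence one, and we prune any free end that a move creates. Hence:

> **(S)** No sphere meeting a spine transversally in at most one point has parts of the spine on both sides.

An *underpass* or *overpass* is a short arc of the lower or upper strand at a crossing. Every statement below has a mirror version, with "over" and "under" exchanged.

### 2.1. Over-trees

**Lemma 2.1.** *Let $T$ be a subtree of the spine that contains no underpass and meets the rest of the spine exactly in its leaves. Then $V$ is unchanged if $T$ is replaced by any plane tree with the same leaves, drawn above the rest of the diagram.*

*Proof.* Lift $T$ to a level sphere above the diagram, joined to its leaves by vertical segments, and contract the lifted tree to a point. The result is isotopic, relative to the leaves, to the cone on them in the upper ball. The same holds for the new tree. ∎

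In particular, we may add an overpassing arc to $T$ and delete a piece of the cycle this creates. We call this an *exchange*.

**Lemma 2.2.** *In a minimal diagram:*

*(a) Every cycle contains an underpass. Hence removing the underpasses leaves $c+\chi=c-2$ trees, called the* over-trees.

*(b) The over-tree containing the overpass of a crossing contains neither end of its underpass.*

*Proof.* (a) A cycle without underpasses bounds a disk above the diagram. Slide all edges attached to the cycle onto one edge. The boundary of a neighborhood of the disk then violates (S).

(b) Suppose $T$ contains the overpass at $x$ and an end $p$ of the underpass. Replace $T$ by the cone on its leaves, and move $p$ along the underpass past $x$. The projection of $T$, together with the path of $p$, is a connected plane graph containing all the leaves. Redraw the cone as a subtree of this graph. This removes $x$ and creates no crossing. ∎

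### 2.2. Normal diagrams

A *hoop* is the following picture in a small disk. A circle is crossed by an arc, its *strand*, once over and once under. On each side of the strand at most one edge, a *stem*, leaves the circle outwards. Thus a ring is a hoop without stems.

A *block* is a hoop or a clasp, the latter drawn with two crossings and one stem on each circle. Different blocks lie in disjoint disks.

**Lemma 2.3.** *Suppose a minimal diagram contains $k$ clasps and a hoop. Suppose some cycle $\delta$ contains the strand of the hoop and has no underpass elsewhere. Then $V$ has a minimal diagram with $k+1$ clasps.*

*Proof.* Let the strand pass over the circle $h$ at $x$ and under it at $y$. By Lemma 2.2(b), $\delta$ and $h$ are disjoint.

If $h$ has two stems, slide one along $h$ through $x$ and merge it with the other. This creates one crossing $x'$, where $\delta$ passes over that stem just beyond $x$. Otherwise let $x'$ be a point of $\delta$ just beyond $x$. In either case one half of $h$ now has no stem.

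Draw a crossing-free arc along the outside of that half, from the point of $\delta$ between $x$ and $x'$ to the point just beyond $y$. Exchange the piece of $\delta$ at $x'$ for this arc. We again have at most $c$ crossings. The new arc closes the strand to a small circle linked with $h$. Each of these two circles has at most one stem, and exactly one by (S). They form a new clasp, and the old clasps are untouched. ∎

A minimal diagram with a family of blocks is *normal* if the number of clasps is as large as possible and, subject to that, so is the number of hoops. Fix a normal diagram, and call the crossings outside its blocks *ordinary*. Sliding a bead along its edge preserves normality.

**Lemma 2.4.** *Every cycle other than a circle of a block has at least two underpasses.*

*Proof.* Suppose such a cycle $\alpha$ has a single underpass, at $x$. It enters no clasp, since the stems of a clasp are separating edges. By Lemma 2.3 it contains the strand of no hoop.

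The underpass at $x$ is not on the circle of a hoop, since using the other half of that circle would give a cycle with no underpass. So $x$ is ordinary.

Reroute $\alpha$ along the underpassing half of every hoop it traverses. The resulting cycle has an overpass, by the mirror of Lemma 2.2(a). So $\alpha$ has an ordinary overpass $y$. Exchange $y$ for a short arc that joins the two ends of the underpass at $x$ and passes over the upper strand. This makes an additional hoop and keeps all the other blocks, a contradiction. ∎

### 2.3. Disks and chords

The *skeleton* is obtained from the normal diagram as follows. Shrink each bead to a point on an edge. Replace the circle of each remaining hoop by an arc across its strand, and call this a *flat crossing*. The arc joins the two stems. If there is only one stem, the arc stops in a *tip* just past the strand.

Let $b$ be the number of beads and $r$ the number of rings. The *weight* $w=c-2b$ counts ordinary crossings once and flat crossings twice.

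The *under-marks* of the skeleton are the ordinary underpasses, the strands at flat crossings, and the beads. The *over-marks* are the ordinary overpasses, the strands at flat crossings, and the beads.

**Lemma 2.5.** *Every cycle of the skeleton has at least two under-marks. Cutting at the under-marks leaves $n=c-2-r$ trees. Each bead joins two different trees. Each crossing involves three different trees: the one running across it, and those on the two sides of its under-mark.*

*Proof.* A cycle without clasps lifts to the spine along the overpassing halves of hoops, and Lemma 2.4 applies. If a clasp were the only under-mark of a cycle, both its stems would lie in one over-tree, against Lemma 2.2(b). The trees correspond to the over-trees other than those of the rings, which gives $n$. The remaining claims follow from the first one and Lemma 2.2(b). ∎

Cutting at the over-marks instead gives the *under-trees*, which satisfy the mirror statement.

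Thicken the $n$ trees to disjoint disks in the sphere. A crossing becomes a *chord* of one disk, prolonged to end on two other disks, which it *joins*. A bead becomes an arc between two disks. All these arcs are disjoint.

For a disk $A$, let $t(A)$ count its chords, $f(A)$ its flat chords, and $\ell(A)$ the ends of chords and beads on it. Each leaf of the tree is an end or a tip, so

$$\ell(A)+f(A)\ge2. \tag{2.1}$$

Suppose that all chords of $A$ join the same disks $Y,Z$. By planarity they are parallel. They cut $A$ into two outer strips and $t(A)-1$ inner strips.

Let $S$ be an inner strip, between chords $x$ and $y$. With paths in $Y$ and $Z$, these chords form a cycle $\delta$. The strip $S$, the disk $Y$ and the prolongations of $x,y$ enclose a region that does not contain $Z$. We call it the *region towards $Y$*, and we call it *empty* if it contains no disk.

**Lemma 2.6.** *In this situation:*

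*(a) If $x$ is flat and the region towards $Y$ is empty, then a chord of $Y$ ends on $S$.*

*(b) If both regions at $S$ are empty, then $S$ has at least two ends.*

*(c) If all regions at $A$ are empty, then $\ell(A)+f(A)\ge2t(A)$.*

*Proof.* A chord of $Y$ that crosses $\delta$ enters the region towards $Y$. If this region is empty, the chord ends on $S$.

(a) Suppose no chord of $Y$ ends on $S$. Then the arc of $\delta$ in $Y$ has no crossings. Gather the edges leaving this arc on the side away from the region, if there are any, onto one edge $g$.

Draw an overpassing arc along that side, from the part of $A$ beyond $x$ to the part beyond $y$. It crosses only $g$. Exchange the overpass of $A$ at $y$ for it. The number of crossings does not increase, and $\delta$ now has its only underpass in the hoop $x$. Lemma 2.3 contradicts normality.

(b) If $x$ or $y$ is flat, apply (a) on both sides. Otherwise the over-marks of $\delta$, of which there are at least two, come from chords of $Y$ or $Z$ crossing $\delta$. These chords end on $S$.

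(c) For $t(A)=1$ this is (2.1). For $t(A)\ge2$, use (b) and note that an outer strip without ends is cut off by a flat chord. ∎

**Lemma 2.7.** *Suppose $n=3$, $w\le5-b$ and $w\notin\{1,3\}$. Then all chords are flat and lie in different disks.*

*Proof.* Let $A,B,C$ be the disks and $t$ the total number of chords. All regions are empty, and $\ell(A)\le t-t(A)+b$. Lemma 2.6(c) gives
$$3t(A)\le t+f(A)+b\le w+b\le5.$$
So each disk has at most one chord.

Suppose $C$ has an ordinary chord, and let $U$ be the under-tree containing its underpass. Then $U$ meets $A$ and $B$. By the mirror of Lemma 2.5, it misses $C$.

Suppose also that $A$ has no ordinary chord, so that $A\subset U$. Then $B$ has none either, since its underpass would lead from $A$ to $C$. So $B\subset U$. Neither $A$ nor $B$ can now have a flat chord, by the mirror of Lemma 2.5, and thus $w=1$.

By symmetry, the only alternative is that all three disks have ordinary chords, and then $w=3$. Both values are excluded. ∎

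## 3. Completeness

Assume that $V$ is disconnected or that $c\le5$.

If all crossings of the skeleton are flat, we may shrink the corresponding hoops to looped vertices. Then $V$ is described by a plane graph with marks and beads. Mason [6] proved that any two embeddings of a finite graph in $S^2$ are ambient isotopic in $S^3$. So in this case $V$ is determined by the abstract graph with its marks and beads.

Suppose first that $w=0$. A genus $g$ component of the skeleton is cut by its beads into at least two trees, so it carries at least $g+1$ beads. Since $b\le3$, the skeleton is a circle, or a theta graph with one bead on each edge. Its Euler characteristic is the number of clasps minus two. So $V$ is $4_1$, $6_8$ or $6_{11}$.

From now on $w>0$. Then $b\le2$, and Lemma 2.5 gives $n\ge3$, that is,

$$c\ge5+r. \tag{3.1}$$

### 3.1. Diagrams with two beads

Suppose both beads are clasps. Removing them leaves a connected diagram of a classical link with $w\le2$ crossings. This diagram is minimal, since the clasps can be put on any diagram of that link. So it shows the Hopf link. By Lemma 2.5 each circle carries a clasp, and $V=6_2$.

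Otherwise (3.1) gives one ring, one clasp, $n=3$ and $w=2$. By Lemma 2.7 there is just one chord, and it is flat. Say it lies in $A$ and joins $B$ to $C$. By (2.1), each disk has an end of a bead. Up to symmetry there are two possibilities.

- **(I)** The beads join $A$ to $B$ and $A$ to $C$. The plane graph is a bouquet of two loops, each with one marked half-edge and one bead.
- **(II)** The beads join $A$ to $B$ and $B$ to $C$. We obtain $H$ with beads on $e_1$ and $e_3$.

In (I), slide one bead through the hoop onto the other loop. The first loop is left with one under-mark, which is impossible. In (II), $V$ is $6_5$ or $6_9$.

### 3.2. Diagrams with one bead

**The bead is a ring.** Then $c=6$, $n=3$ and $w=4$. By Lemma 2.7, two disks $A,B$ have one flat chord each, and the third disk $C$ has none. Deleting the edge that carries the ring leaves $H''$.

If this edge joins $A$ to $B$, then $V=6_7$. Otherwise we may assume that it joins $A$ to $C$. Draw it parallel to the marked edge from $A$ to $C$. It is then a radial arc from the circle of the hoop at $A$ to its strand. Push it to the other side of the hoop's spanning disk, and slide its end along the strand to $B$. Again $V=6_7$.

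**The bead is a clasp.** Removing it leaves a diagram $X$ with $\chi=-1$. Let $e$ be the edge of $X$ that carried the clasp.

*Case 1: $e$ has no crossing.* By Lemma 2.5, $e$ is not closed, so it joins the two trivalent vertices of $X$. Thus $L=X-e$ is a link diagram with $k=c-2\in\{3,4\}$ crossings. It is connected by (S), and it has no monogon by Lemma 2.2(b). By Lemma 2.5, $e$ joins two different sides of a face of $L$.

The two checkerboard graphs of $L$ have $k$ edges each and $k+2$ vertices in total. Neither has a vertex or a face of degree one. Hence neither has a loop, since each side of a loop would contain at least two more edges. The graph with fewer vertices is therefore one of the following:

- $k$ parallel edges;
- a triangle with one side doubled;
- a path of two doubled edges.

So $L$ has the projection of $T_k$, of the figure-eight knot, or of a chain of three circles. The second would make $V$ connected with $c=6$, and is excluded.

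In the other two projections, the two sides of a bigon border different further faces. So a bigon not containing $e$ has a side with no vertex. Such a bigon alternates: otherwise that side could be moved across the other one, trading two crossings for at most one. It follows that $L$ is $T_k$ or a chain of two Hopf links.

In the chain, an end circle missing $e$ would be a ring, by Lemma 2.4. So $e$ joins the end circles, and $V=6_{10}$.

In $T_k$, if $e$ joins adjacent sides of a face, it is isotopic to the crossing arc at their common corner. Then $V$ is $5_1$ or $6_3$. Otherwise $e$ joins opposite sides of a square, and $V=6_6$.

*Case 2: $e$ has a crossing.* After mirroring, we may assume that $e$ has an under-mark $m$ besides the clasp. Slide the clasp next to $m$. The short arc between them is a tree $Z$ without chords.

The disk containing the chord $m$ is neither of the disks at the ends of the path formed by $m$, $Z$ and the clasp. For one end this is Lemma 2.5. For the other, first slide the clasp past $m$.

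Since $w\ge3$, there is a second chord, and it involves three disks other than $Z$. So $c=6$, $w=4$, and $V$ is disconnected. The spine is cut at the clasp, so the chords other than $m$ do not connect these three disks. Hence these chords all lie in one disk $W$ and join the other two, $A$ and $B$.

Suppose $m$ also lies in $W$. Then $\ell(W)=0$, so by (2.1) there are exactly two chords, both flat. By (2.1) for $A$ and $B$, the rest of the skeleton is a simple closed curve carrying the clasp. The over-tree $W$ passes over this curve twice. By Lemma 2.1 it can be redrawn to pass over it once, which contradicts minimality.

So we may assume that $m$ lies in $A$. Then $B$ has no chord, and the regions at $W$ towards $B$ are empty. If $W$ had two neighboring chords, they would be ordinary by Lemma 2.6(a). Their cycle could have an over-mark only at $m$, against the mirror of Lemma 2.5.

Thus $W$ has one chord, and both it and $m$ are flat. By (2.1), the path through $m$, $Z$ and the clasp runs between $B$ and $W$. This is $H''$ with a clasp that can be slid onto $e_1$, so $V=6_4$.

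### 3.3. Diagrams without beads

If $c=5$, then $n=3$ and $w=5$. Lemma 2.7 would make $w$ even. So $c=6$, $n=4$, and $V$ is disconnected. After mirroring, there are two cases.

*Case 1: some component of the skeleton is a single tree $W$.* By (2.1), $f(W)$ is $2$ or $3$. Let $\Gamma$ be the rest of the skeleton.

If $f(W)=3$, then $\Gamma$ has no crossings of its own, Euler characteristic zero, and three under-marks. So it is one simple closed curve. As above, $W$ can be redrawn to pass over it only once, a contradiction.

So $f(W)=2$. Let $w'\le2$ be the weight of the crossings of $\Gamma$ with itself. If $w'\le1$, then $\chi(\Gamma)=-1$, and $\Gamma$ has $2+w'$ over-marks and $1+w'$ under-trees. But an over-mark on $\Gamma$ requires two under-trees in $\Gamma$, and a self-crossing requires three. So $w'=2$. The component $W$ therefore consists of two hoops joined by a crossing-free arc.

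Regard these two hoops as beads on $\Gamma$. The proof of Lemma 2.7 applies to $\Gamma$: two chords in one disk would both be ordinary, so Lemma 2.6(a) is not needed. Hence $\Gamma$ has the form (I) or (II) of Section 3.1.

In both forms, $W$ consists of meridians of two different edges of the plane graph, joined across their common face. This is the standard spine of the complementary handlebody. Contracting $e_3$ turns the looped graph of (II) into that of (I). So in both cases $V=6_1$.

*Case 2: there are two components, each with two disks and two under-trees.* Call their disks $A_1,A_2$ and $B_1,B_2$. By Lemma 2.5, the chords in either pair join the disks of the other pair. Number the disks so that $A_1$ and $B_1$ have chords.

Each component has as many over-marks as under-marks. So there is a number $k$ such that each has $k$ ordinary overpasses and $k$ ordinary underpasses. Let $f_A,f_B$ count the flat chords in the two pairs. Then

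$$k+f_A+f_B=3,\qquad \ell(A_i)=k+f_B,\qquad \ell(B_i)=k+f_A. \tag{3.2}$$

Suppose neither $A_2$ nor $B_2$ has a chord. By (2.1), $A_1$ and $B_1$ have at least two chords each. The regions at $A_1$ towards $B_2$ are empty, so $f_A=0$ by Lemma 2.6(a). Likewise $f_B=0$. Thus $A_1$ has three chords and three ends. The disk $A_2$ lies in at most one region at $A_1$, so one inner strip has two ends. Each outer strip has a further end, a contradiction.

Hence each $A_i$ is connected by an arc to each $B_j$, and all regions are empty. By (3.2), every disk has $\ell+f\le3$. By Lemma 2.6(c), *every disk has at most one chord*. So $k+f_A\le2$ and $k+f_B\le2$. Up to symmetry, $(k,f_A,f_B)$ is $(1,1,1)$ or $(0,2,1)$.

For $(1,1,1)$, let $A_i$ have a flat chord. The under-tree containing $A_i$ also contains the ordinary underpass ending on $A_i$. So the mirror diagram, which also falls under Case 2, has a disk with two chords. We have just excluded this.

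For $(0,2,1)$, the spine consists of a circle $K$, two hoops around $K$ joined by an arc $\alpha$, and a third hoop around $\alpha$ attached to $K$. By Mason's theorem we may draw $\alpha$ inside $K$, and give the third hoop a single stem inside $K$. Let $\kappa$ be the arc of $K$ between the first two hoops that misses the foot of this stem.

Exchange the overpass of the third hoop for an arc that starts between $\alpha$ and $\kappa$, passes over $\kappa$, and runs outside $K$ to the foot. By a mirror exchange, replace the underpass beneath $\alpha$ with an underpass beneath $\kappa$, beside the new overpass. The third hoop now encircles $\kappa$, and $\alpha$ has no crossings. This normal diagram falls under Case 1, so $V=6_1$.

### 3.4. Conclusion

The cases above prove the following.

**Theorem 3.1 (Completeness).** *Let $V$ be irreducible and non-split, with $\chi=-2$ and crossing number $c\le6$. If $V$ is disconnected or $c\le5$, then $V$ is an entry $c_i$ of Table 1.* ∎

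## 4. No duplicates in the table

Linking numbers define a pairing $H_1(V_1)\times H_1(V_2)\to\mathbb Z$ between any two components. Its elementary divisors, taken non-negative, are invariant under isotopy and mirror image (Mizusawa [7]).

Table 1 lists these divisors. For type $[1,2]$, it lists those between the solid torus and each of the other two components. They are read off from the descriptions, because the circle of a bead or a looping links only the cycles that pass through it.

The type and these numbers distinguish all entries except the pair $6_1,6_4$, which is treated in Section 6.

## 5. Irreducibility and non-splittability

If $V$ is split or reducible, the fundamental group of its exterior $E(V)$ is a nontrivial free product. We exclude this with the following theorem. (For loopings of planar graphs, Wang [8] gives a graph-theoretic irreducibility criterion.)

**Theorem 5.1** (Wilton [9, Theorem 18]). *A finitely generated fundamental group of a graph of groups with infinite cyclic edge groups is one-ended if and only if each vertex group is freely indecomposable relative to its incident edge groups.*

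In particular, the group of a compact surface of negative Euler characteristic is freely indecomposable relative to its boundary, because its double has a one-ended group.

**Corollary 5.2.** *Every entry of Table 1 is irreducible and non-split.*

*Proof.* Each entry is obtained from a spatial graph $\Lambda$ by loopings and beads. For $6_1$, the graph $\Lambda$ includes a spine of the complementary handlebody. These operations change $\pi_1E(\Lambda)$ as follows.

- A looping makes an HNN extension that conjugates the meridians of the marked edges.
- A ring amalgamates a copy of $\mathbb Z^2$ along a meridian.
- A clasp amalgamates the group of a one-holed torus, identifying its boundary with a meridian.

By Theorem 5.1, it suffices to show that $G=\pi_1E(\Lambda)$ is freely indecomposable relative to these meridians.

For $4_1$ and $6_8$, the group $G=\mathbb Z$ is generated by the meridian. For $6_2$ we have $G=\mathbb Z^2$, and for $6_1$ it is the group of the closed genus two surface.

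For $6_4,6_5,6_7,6_9,6_{10},6_{11}$, the exterior $E(\Lambda)$ is a thickened sphere with three or four holes. Its boundary curves are the meridians of the edges, and every edge is marked or carries a bead.

For $5_1,6_3,6_6$, we have $\Lambda=T_k\cup e$. Let $\mu$ be the meridian of $e$. If $e$ is a crossing arc, contracting it lets us untwist all crossings, so $G$ is free. For $6_6$, removing the two underpasses of the theta component leaves a tree. Replacing this tree by a cone turns the component into a wedge of two parallel meridians of the other circle. So $G=\mathbb Z^2*\mathbb Z$.

The quotient $G/\langle\!\langle\mu\rangle\!\rangle$ is the group of $T_k$, which is non-abelian with nontrivial center. It is therefore freely indecomposable and does not embed in $G$. Suppose $G=G_1*G_2$ with $\mu\in G_1$ and $G_2\ne1$. The quotient is then $(G_1/\langle\!\langle\mu\rangle\!\rangle)*G_2$, so it is isomorphic to $G_2$. This is a contradiction. ∎

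## 6. The hard pair

**Lemma 6.1.** *The groups of the exteriors of $6_1$ and $6_4$ have $594$ and $810$ homomorphisms to the symmetric group $S_3$, respectively.*

*Proof.* By Section 5, the group of $6_1$ is
$$\langle x_1,y_1,x_2,y_2,s\mid [x_1,y_1][x_2,y_2]=1,\ sx_1s^{-1}=x_2^{\pm1}\rangle .$$
The sign does not affect the count. The images of $x_1$ and $x_2$ are conjugate.

- If they are trivial, there are $6^3=216$ homomorphisms.
- If they are transpositions, each commutator takes each value in $A_3$ twice. There are $9$ choices of $(x_1,x_2)$, $2$ of $s$ and $12$ of $(y_1,y_2)$, giving $216$.
- If they are 3-cycles, $[x_i,y_i]$ takes the values $1$ and $x_i^{-1}$ three times each. There are $9$ choices of $(y_1,y_2)$ if $x_2=x_1$, and $18$ otherwise. With $2$ choices of $x_1$ and $3$ of $s$, this gives $162$.

The total is $594$.

The group of $6_4$ is generated by the meridians $a_1,a_2,a_3$ of $\theta$ and four elements $s_2,s_3,x,y$, subject to
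$$a_1a_2a_3=1,\qquad s_ia_1s_i^{-1}=a_i^{\pm1}\ \ (i=2,3),\qquad a_1=[x,y].$$
In $S_3$, the identity is a commutator in $18$ ways and each 3-cycle in $9$ ways. If $a_1=1$, we get $36\cdot18=648$ homomorphisms. Otherwise $a_1=a_2=a_3$ is a 3-cycle, and we get $2\cdot9\cdot9=162$. The total is $810$. ∎

*Proof of Theorems 1.1 and 1.2.* The entries of Table 1 are irreducible and non-split by Corollary 5.2. They are distinct by Section 4 and Lemma 6.1. Theorem 3.1 shows that there are no others in the stated range, and that the entry $c_i$ has crossing number $c$. ∎
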